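# A short proof that planar Gross–Pitaevskii traveling waves exist at every subsonic speed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gui, Lai, Qin and Wei recently proved that the planar Gross–Pitaevskii equation has a nonconstant finite-energy traveling wave at every speed $c\in(0,\sqrt2)$. Their main step bounds the energy of a wave by its action and its Morse index. We prove this bound directly, by evaluating the second variation on explicit test functions. The proof uses no ODE analysis and no compactness argument. It also gives a constant that stays bounded as $c\to0$ and grows at most polynomially as $c\to\sqrt2$.

## 1. Introduction

A traveling wave of speed $c$ is a solution $\psi:\mathbb R^2\to\mathbb C$ of
$$
ic\,\psi_x+\Delta\psi+\eta\,\psi=0,\qquad \eta:=1-|\psi|^2. \tag{1}
$$
We write $\langle\alpha,\beta\rangle=\operatorname{Re}(\alpha\bar\beta)$. Unmarked integrals are over $\mathbb R^2$, and $\|\cdot\|$ is the $L^2(\mathbb R^2)$ norm. A finite-energy solution is normalized by a constant phase so that $\psi\to1$ at infinity. Its energy, momentum and action are
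$$
E=\int \tfrac12|\nabla\psi|^2+\tfrac14\eta^2,\qquad
P=-\int(\operatorname{Re}\psi-1)\,\partial_x\operatorname{Im}\psi,\qquad I=E-cP .
$$
The second variation of the action is
$$
Q(\varphi)=\int|\nabla\varphi|^2-c\langle\varphi,i\varphi_x\rangle-\eta|\varphi|^2+2\langle\psi,\varphi\rangle^2 .
$$
The Morse index $\operatorname{ind}\psi$ is the supremum of the dimensions of the real subspaces of $C_c^\infty(\mathbb R^2,\mathbb C)$ on which $Q$ is negative definite.

**Theorem 1.** *There is an absolute constant $C$ such that, for every $c\in(0,\sqrt2)$, every finite-energy solution of (1) satisfies*
$$
E\le \frac{C}{(2-c^2)^{102}}\,\bigl(I+\operatorname{ind}\psi\bigr).
$$

**Theorem 2.** *For every $c\in(0,\sqrt2)$, equation (1) has a nonconstant finite-energy solution with $\operatorname{ind}\psi\le1$.*

We have not tried to optimize the exponent in Theorem 1.

### Previous results

Jones and Roberts [JR] predicted waves throughout the subsonic range. In the plane, Béthuel and Saut [BS] constructed them for small $c$, and Béthuel, Gravejat and Saut [BGS] for every prescribed momentum. Mariş [M] obtained every subsonic speed in dimensions at least three. Bellazzini and Ruiz [BR] obtained almost every subsonic speed in the plane, with bounds on the action and the index. The missing step for the remaining speeds was a bound on the energy.

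Gui, Lai, Qin and Wei [GLQW, Theorems 1.1 and 1.2] supplied that step. They proved $E\le C_J(I+\operatorname{ind}\psi)$ for $c$ in any compact interval $J\subset(0,\sqrt2)$, and deduced Theorem 2 from this and [BR]. Their proof has four stages:

1. They classify the bounded stable solutions of the one-dimensional equation by phase-plane analysis and Sturm theory.
2. They derive a four-way alternative for approximate solutions on intervals, using a linear growth lemma and two compactness arguments.
3. They sum this alternative along chains of intervals.
4. They transfer the result from horizontal lines to the plane.

Juneman, Li and Wei [JLW] use a similar classification for the Landau–Lifshitz equation. I know of no other proof of the energy bound or of Theorem 2.

### What is new

We replace all four stages by two elementary lemmas about one quadratic form $S$, an extension of $Q$.

- Lemma 3 shows that $S$ is almost nonnegative, up to errors controlled by $I+\operatorname{ind}\psi$. The proof uses a partition of unity.
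- Lemma 4 shows that the values of $S$ on two explicit test pairs add up to at most a negative multiple of $E$, plus $O(\sqrt{EI})$. The proof adds four relations and completes a square.

Theorem 1 contains [GLQW, Theorem 1.1]. The uniformity as $c\to0$ and the polynomial rate as $c\to\sqrt2$ are new. The applications of the energy bound to bubbling and minimization in [GLQW, Section 4] are not repeated here.

Three ideas are kept from [GLQW]: treating $y$-derivatives as errors controlled by the action, counting negative directions with disjoint supports, and returning a phase perturbation slowly to zero. The localization formula (8) is a version of the IMS formula [CFKS]. Building test functions from derivatives of the solution is a classical device in stability problems; see for example [SZ]. No result of [GLQW] is used.

### Quoted results

The first three facts are standard. They hold for every finite-energy solution with $0<c<\sqrt2$.

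**(F1)** ([F]; [BR, Lemma 2.1].) The solution is smooth and $|\psi|^2\le1+c^2/4\le3/2$. By interior elliptic estimates, its derivatives of order $k$ are bounded by a constant depending only on $k$.

**(F2)** ([G2]; [BR, Lemma 2.4].) The solution tends at infinity to a constant of modulus one, which we normalize to $1$. The integral defining $P$ converges absolutely.

**(F3)** (Pohozaev identities: [G1]; [BR, Lemmas 2.2 and 2.3].) One has $I=\|\psi_y\|^2$ and $cP=\frac12\|\eta\|^2$.

Together with the definitions of $E$ and $I$, (F3) gives
$$
E=\|\psi_x\|^2=I+\tfrac12\|\eta\|^2,\qquad 0\le I\le E. \tag{2}
$$

As in [GLQW], the last fact is needed only to pass from Theorem 1 to Theorem 2.

**(F4)** ([BR, Theorem 1.1].) For every $c$ in a full-measure subset of $(0,\sqrt2)$ there is a nonconstant finite-energy solution of index at most one. For each $c_0>0$, the actions of these solutions are bounded uniformly for $c\ge c_0$.

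Throughout, $C$ denotes an absolute constant. In Sections 2–4, $\psi$ is a fixed finite-energy solution with $0<c<\sqrt2$.

## 2. Identities for the second variation

The form $Q$ is continuous on $H^1$. For $\varphi\in H^2$ it equals $\int\langle L\varphi,\varphi\rangle$, where $L$ is the symmetric real-linear operator
$$
L\varphi=-\Delta\varphi-ic\varphi_x-\eta\varphi+2\langle\psi,\varphi\rangle\psi .
$$
Since $c^2\le2$ and $\eta\le1$,
$$
Q(\varphi)\ge\tfrac12\|\nabla\varphi\|^2-2\|\varphi\|^2. \tag{3}
$$

Differentiating (1) gives $L\psi_x=L\psi_y=0$. As $\psi_x,\psi_y\in L^2$, elliptic regularity puts them in $H^2$. Hence $Q(\psi_x)=Q(\psi_y)=0$, and (3) yields
$$
\|\nabla\psi_x\|^2\le4E,\qquad \|\nabla\psi_y\|^2\le4I. \tag{4}
$$

Let $w\in H^2$, and let $f$ be a smooth real function with $f$ and $\nabla f$ bounded. One integration by parts gives
$$
Q(fw)=\int f^2\langle Lw,w\rangle+|\nabla f|^2|w|^2. \tag{5}
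$$

Next let $g\in C_c^\infty$ be real. By (1),
$$
L(ig\psi)=-i\psi\,\Delta g-2i\,\nabla g\cdot\nabla\psi+c\,g_x\psi .
$$
So for $\xi\in H^1$ we have $\int\langle L(ig\psi),\xi\rangle=\int W(\xi)\cdot\nabla g$, where
$$
W(\xi)=\langle i\psi,\nabla\xi\rangle-\langle i\nabla\psi,\xi\rangle+c\langle\psi,\xi\rangle e_1,\qquad e_1=(1,0).
$$
Since $W(ig\psi)=|\psi|^2\nabla g$, it follows that
$$
Q(\xi+ig\psi)=Q(\xi)+\int 2W(\xi)\cdot\nabla g+|\psi|^2|\nabla g|^2. \tag{6}
$$

Only the gradient of $g$ appears on the right. We replace it by $be_1$, where $b$ is an arbitrary real function in $L^2$, and define
$$
S(\xi,b)=Q(\xi)+\int 2b\,W_1(\xi)+|\psi|^2b^2 .
$$
Here $W_1$ is the first component of $W$. Note that $S(\xi,0)=Q(\xi)$.

## 3. The form $S$ is almost nonnegative

**Lemma 3.** *Let $\xi:\mathbb R^2\to\mathbb C$ and $b:\mathbb R^2\to\mathbb R$ be smooth. Suppose that, for some $M>0$,*
$$
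|\xi|^2+b^2\le M,\qquad \|\xi\|_{H^1}^2+\|b\|^2\le ME,\qquad \|b_y\|^2\le MI. \tag{7}
$$
*Then, for every integer $R\ge1$,*
$$
S(\xi,b)\ge-CM\bigl(R^{-1/2}E+R^8(I+\operatorname{ind}\psi)\bigr).
$$

*Proof.* We may assume that the index is finite and, by homogeneity, that $M=1$.

**Step 1: localization.** Fix a real $\chi\in C_c^\infty((-1,1))$ with $\sum_{n\in\mathbb Z}\chi(\cdot-n)^2=1$. For $k\in\mathbb Z^2$ set
$$
\chi_k(x,y)=\chi\Bigl(\frac xR-k_1\Bigr)\chi\Bigl(\frac y{R^3}-k_2\Bigr),\qquad \xi_k=\chi_k\xi,\qquad b_k=\chi_kb .
$$
Then
$$
\sum_k\chi_k^2=1,\quad \sum_k\chi_k\nabla\chi_k=0,\quad \sum_k|\nabla\chi_k|^2\le CR^{-2},\quad \sum_k|\partial_y\chi_k|^2\le CR^{-6}.
$$
When we expand $S(\xi_k,b_k)$ and sum over $k$, the terms containing $\chi_k\nabla\chi_k$ cancel. Thus
$$
\sum_kS(\xi_k,b_k)=S(\xi,b)+\int|\xi|^2\sum_k|\nabla\chi_k|^2\le S(\xi,b)+CR^{-2}E. \tag{8}
$$

**Step 2: $b_ke_1$ is nearly a gradient.** Define smooth compactly supported functions
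$$
g_k(x,y)=\int_0^{R^2}\Bigl(1-\frac s{R^2}\Bigr)b_k(x-s,y)\,ds,\qquad \varphi_k=\xi_k+ig_k\psi .
$$
Integrating by parts in $s$, we find
$$
r_k:=\nabla g_k-b_ke_1=\Bigl(-\frac1{R^2}\int_0^{R^2}b_k(x-s,y)\,ds,\ \ \partial_yg_k\Bigr).
$$
We apply Young's convolution inequality on each horizontal line.

- The first component is the convolution of $b_k$ with a kernel of $L^2$ norm $R^{-1}$. Also $\|b_k(\cdot,y)\|_{L^1}^2\le2R\,\|b_k(\cdot,y)\|_{L^2}^2$.
- The second component is the convolution of $\partial_yb_k$ with a kernel of $L^1$ norm at most $R^2$.

Since $\sum_k\|\partial_yb_k\|^2\le\|b_y\|^2+CR^{-6}\|b\|^2$, we obtain
$$
\sum_k\|r_k\|^2\le\sum_k\Bigl(\frac2R\|b_k\|^2+R^4\|\partial_yb_k\|^2\Bigr)\le C\bigl(R^{-1}E+R^4I\bigr).
$$
By (6) and (F1),
$$
\begin{aligned}
|Q(\varphi_k)-S(\xi_k,b_k)|&=\Bigl|\int2r_k\cdot\bigl(W(\xi_k)+|\psi|^2b_ke_1\bigr)+|\psi|^2|r_k|^2\Bigr|\\
&\le CR^{-1/2}\bigl(\|\xi_k\|_{H^1}^2+\|b_k\|^2\bigr)+CR^{1/2}\|r_k\|^2 .
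\end{aligned}
$$
All the series involved converge absolutely. Summing over $k$ and using (8), we get
$$
\sum_kQ(\varphi_k)\le S(\xi,b)+C\bigl(R^{-1/2}E+R^{9/2}I\bigr). \tag{9}
$$

**Step 3: few terms are negative.** The support of $\varphi_k$ lies in the open rectangle
$$
(Rk_1-R,\ Rk_1+R+R^2)\times(R^3k_2-R^3,\ R^3k_2+R^3).
$$
Split $\mathbb Z^2$ into $2(R+2)$ classes according to $k_1$ modulo $R+2$ and $k_2$ modulo $2$. Within a class the rectangles are disjoint. Functions with disjoint supports and negative $Q$ span a space on which $Q$ is negative definite. Hence $Q(\varphi_k)<0$ for at most $2(R+2)\operatorname{ind}\psi$ values of $k$.

Each rectangle has area at most $6R^5$. Also $|g_k|\le2R$, so $|\varphi_k|\le CR$. By (3), $Q(\varphi_k)\ge-2\|\varphi_k\|^2\ge-CR^7$. Therefore
$$
\sum_kQ(\varphi_k)\ge-CR^8\operatorname{ind}\psi .
$$
Together with (9), this proves the lemma. ∎

## 4. The test functions

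Set
$$
\delta=\frac{2-c^2}{28}\in\Bigl(0,\frac1{14}\Bigr),\qquad U=|\psi|^2+\delta,\qquad f=U^{-1/2},\qquad p=\frac{|\psi_x|^2}{U}.
$$
Our test functions are
$$
\boxed{\ \xi=if\psi_x,\qquad b=f(\eta+p),\qquad h=\sqrt{2\delta}\,f\eta.\ }
$$
They are smooth everywhere, including at the zeros of $\psi$.

As motivation, note that for a plane wave $\psi=\rho e^{i\omega x}$ the variation $i\psi_x$ changes the amplitude, while $b$ changes the wave number. The function $h$ detects the instability of regions where $\psi$ is close to $0$.

**Lemma 4.** *The pairs $(\xi,b)$ and $(h,0)$ satisfy (7) with $M=C\delta^{-5}$, and*
$$
S(\xi,b)+S(h,0)\le-2\delta E+C\delta^{-5}\sqrt{EI}.
$$

*Proof.* Introduce the real functions
$$
\sigma=\frac{\langle\psi,\psi_x\rangle}U,\qquad v=\frac{\langle i\psi,\psi_x\rangle}U,\qquad t=\frac{|\psi|^2}U,\qquad z=\frac{\langle\psi,\psi_{yy}\rangle}U .
$$
The definitions give
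$$
\delta\le U\le2,\qquad U+\eta=1+\delta,\qquad 0\le t\le1,\qquad v^2\le p,
$$
and
$$
f_x=-\sigma f,\qquad U_x=-\eta_x=2U\sigma,\qquad \langle\psi,i\psi_x\rangle=-Uv .
$$
Taking the scalar product of (1) with $\psi$ gives
$$
\langle\psi,\psi_{xx}\rangle=U(cv-t\eta-z). \tag{10}
$$

**Sizes.** Let $\partial$ be $\partial_x$ or $\partial_y$. We have $f\le\delta^{-1/2}$, $\partial f=-f^3\langle\psi,\partial\psi\rangle$ and $\partial\eta=-2\langle\psi,\partial\psi\rangle$. By (F1), each $\zeta\in\{\xi,b,h,\sigma,\eta\}$ therefore satisfies
$$
|\zeta|\le C\delta^{-3/2}\bigl(|\eta|+|\psi_x|\bigr),\qquad |\partial\zeta|\le C\delta^{-5/2}\bigl(|\partial\psi|+|\partial\psi_x|\bigr).
$$
With (2) and (4), this gives
$$
|\zeta|^2\le C\delta^{-5},\qquad \|\zeta\|_{H^1}^2\le C\delta^{-5}E,\qquad \|\zeta_y\|^2\le C\delta^{-5}I .
$$
The first assertion follows.

Every term below that contains a $y$-derivative will be bounded by
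$$
\mathrm{Err}:=\int f_y^2|\psi_x|^2+h_y^2+2(|\eta|+p)|z| .
$$
The first two terms contribute at most $C\delta^{-5}I$. The third integrand is at most $C\delta^{-2}(|\eta|+|\psi_x|)\,|\psi_{yy}|$. So Cauchy–Schwarz, (2) and (4) give
$$
\mathrm{Err}\le C\delta^{-5}\sqrt{EI}. \tag{11}
$$

We now derive four relations and add them.

**The pair $(\xi,b)$.** From $L\psi_x=0$ we get
$$
L(i\psi_x)=2\langle\psi,i\psi_x\rangle\psi-2\langle\psi,\psi_x\rangle\,i\psi ,
$$
so $\langle L(i\psi_x),i\psi_x\rangle=2U^2(v^2-\sigma^2)$. By (5),
$$
Q(\xi)=\int2U(v^2-\sigma^2)+p\sigma^2+f_y^2|\psi_x|^2 .
$$
Since $\xi_x=if(\psi_{xx}-\sigma\psi_x)$, identity (10) gives
$$
W_1(\xi)=f\bigl(\langle\psi,\psi_{xx}\rangle-U\sigma^2-Up-cUv\bigr)=-fU\,(t\eta+\sigma^2+p+z).
$$
As $f^2U=1$,
$$
2bW_1(\xi)+|\psi|^2b^2=-2(\eta+p)(t\eta+\sigma^2+p+z)+t(\eta+p)^2 .
$$
Expanding and adding $Q(\xi)$, we obtain the exact formula
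$$
\begin{aligned}
S(\xi,b)={}&\int2Uv^2-2\eta p-t\eta^2-2(U+\eta)\sigma^2-p\sigma^2-(2-t)p^2\\
&+\int f_y^2|\psi_x|^2-2(\eta+p)z .
\end{aligned}
$$
Use $v^2\le p$ and $U+\eta\ge1$, and drop the nonpositive terms $-p\sigma^2$ and $-(2-t)p^2$. This leaves
$$
S(\xi,b)\le\int\bigl[\,2(U-\eta)p-t\eta^2-2\sigma^2\,\bigr]+\mathrm{Err}. \tag{A}
$$

**The pair $(h,0)$.** Since $h$ is real,
$$
Q(h)\le\int|\nabla h|^2+3|\psi|^2h^2-h^2 .
$$
Here $h^2=2(1-t)\eta^2$ and $3|\psi|^2h^2=6\delta t\eta^2\le6\delta\eta^2$. Moreover $h_x=-\sqrt{2\delta}\,f\,(1+\delta+U)\,\sigma$. From $\delta\le U\le2$ and $\delta<1/14$ we get
$$
\frac{\delta(1+\delta+U)^2}{U}\le(1+\delta)^2+2\delta(1+\delta)+2\delta\le2 .
$$
Thus $h_x^2\le4\sigma^2$, and
$$
S(h,0)\le\int\bigl[\,4\sigma^2+6\delta\eta^2-2(1-t)\eta^2\,\bigr]+\mathrm{Err}. \tag{B}
$$

**An exact derivative.** By (10), $\sigma_x=p+cv-t\eta-z-2\sigma^2$. Hence
$$
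(\eta\sigma)_x=\eta p+c\eta v-t\eta^2-2(U+\eta)\sigma^2-\eta z .
$$
The left side has integral zero, because $\eta,\sigma\in H^1$. Therefore
$$
0\le\int\bigl[\,\eta p+c\eta v-t\eta^2-2\sigma^2\,\bigr]+\mathrm{Err}. \tag{C}
$$

**The Pohozaev identity.** Since $Up=|\psi_x|^2$, identity (2) gives
$$
0=\int\bigl[\,\tfrac32\eta^2-3Up\,\bigr]+3I. \tag{D}
$$

**The sum.** Add (A)–(D). The terms $\sigma^2$ and $t\eta^2$ cancel, and the coefficient of $p$ is $-(U+\eta)=-(1+\delta)$. So
$$
S(\xi,b)+S(h,0)\le\int\Bigl[-(1+\delta)p+c\eta v-\bigl(\tfrac12-6\delta\bigr)\eta^2\Bigr]+3\,\mathrm{Err}+3I .
$$
By the choice of $\delta$,
$$
c\eta v\le v^2+\frac{c^2}4\eta^2\le p+\bigl(\tfrac12-7\delta\bigr)\eta^2 .
$$
The last integral is therefore at most $-\delta\|\eta\|^2$, which equals $-2\delta E+2\delta I$ by (2). The lemma now follows from (11) and $I\le\sqrt{EI}$. ∎

### Proof of Theorem 1

We may assume that the index is finite. Apply Lemma 3 to the two pairs of Lemma 4. For every integer $R\ge1$ we get
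$$
2\delta E\le C\delta^{-5}\Bigl(\sqrt{EI}+R^{-1/2}E+R^8(I+\operatorname{ind}\psi)\Bigr).
$$
Since $\sqrt{EI}\le R^{-1/2}E+R^{1/2}I$, there is an absolute constant $C_1\ge1$ such that
$$
E\le C_1\delta^{-6}\Bigl(R^{-1/2}E+R^8(I+\operatorname{ind}\psi)\Bigr).
$$
Take $R=\lceil4C_1^2\delta^{-12}\rceil$. The first term on the right is then at most $E/2$, and it can be absorbed because $E$ is finite. This gives $E\le C\delta^{-102}(I+\operatorname{ind}\psi)$. ∎

## 5. Existence at every subsonic speed

To pass to the limit in the speed, we need to know that nonconstant waves stay away from the constants. Statements of this kind are well known; see [BGS, Proposition 2.4] and [BR, Proposition 6.1]. We include a short proof.

**Lemma 5.** *A nonconstant finite-energy solution with $0<c<\sqrt2$ satisfies $|\psi|\le c/\sqrt2$ at some point.*

*Proof.* Suppose not. Since $\psi\to1$ at infinity, $m:=\inf|\psi|>c/\sqrt2$. Write $\psi=\psi_1+i\psi_2=\rho e^{i\theta}$, where $\rho=|\psi|$ and $\theta$ is smooth with $\nabla\theta\in L^2$. The exterior of a disc is connected, so we may choose $\theta\to0$ at infinity.

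Since $\rho^2\theta_x=\psi_1\partial_x\psi_2-\psi_2\partial_x\psi_1$, we have
$$
\eta\theta_x+2(\psi_1-1)\partial_x\psi_2=\partial_x(\theta-2\psi_2+\psi_1\psi_2).
$$
The left side is integrable. Integrating along horizontal lines gives $\int\eta\theta_x=2P$. By (F3), $c\int\eta\theta_x=\|\eta\|^2$.

The scalar product of (1) with $i\psi$ is the equation $\operatorname{div}(\rho^2\nabla\theta-\frac c2\eta e_1)=0$. Test it with the compactly supported Lipschitz function $\operatorname{sign}(\theta)(|\theta|-\varepsilon)_+$ and let $\varepsilon\to0$. This gives
$$
\|\rho\nabla\theta\|^2=\frac c2\int\eta\theta_x=\frac12\|\eta\|^2 .
$$
Consequently
$$
\|\eta\|^2=c\int\eta\theta_x\le\frac cm\,\|\eta\|\,\|\rho\nabla\theta\|=\frac{c}{\sqrt2\,m}\,\|\eta\|^2 .
$$
As $c<\sqrt2\,m$, we get $\eta=0$ and then $\nabla\theta=0$. So $\psi$ is constant, a contradiction. ∎

### Proof of Theorem 2

Fix $c\in(0,\sqrt2)$. By (F4) there are speeds $c_n\to c$ and nonconstant finite-energy solutions $\psi_n$ at these speeds, with bounded actions and index at most one. By Theorem 1 their energies are bounded. By Lemma 5 we may translate them so that $|\psi_n(0)|\le c_n/\sqrt2$.

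By (F1) and the Arzelà–Ascoli theorem, a subsequence converges in $C^2_{\rm loc}$ to a solution $\psi$ of (1) with speed $c$. Fatou's lemma shows that $\psi$ has finite energy. A constant of finite energy has modulus one, whereas $|\psi(0)|\le c/\sqrt2<1$. Hence $\psi$ is nonconstant.

Finally, suppose that the second variation at $\psi$ were negative definite on a two-dimensional subspace of $C_c^\infty$. On that subspace the second variations at $\psi_n$ converge to it, so they would be negative definite for large $n$. This contradicts $\operatorname{ind}\psi_n\le1$. Therefore $\operatorname{ind}\psi\le1$. ∎
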